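# Painlevé II asymptotics for the defocusing Ablowitz–Ladik lattice without nonlinear steepest descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamane proved that solutions of the defocusing integrable discrete nonlinear Schrödinger equation are described near the front $n=2t$ by a Painlevé II function, with error $O(t^{-2/3})$, and that they decay rapidly beyond the front. We give a short proof of both statements. The solution is an explicit function of a Hankel matrix whose entries solve the linear equation and whose norm is bounded by a constant less than 1. One scalar integral shows that this matrix converges to the Airy operator, and the resolvent identity finishes the proof.

## 1. Introduction

### 1.1 Setting

Consider
$$
i\dot R_n+(R_{n+1}-2R_n+R_{n-1})-|R_n|^2(R_{n+1}+R_{n-1})=0,\qquad n\in\mathbb Z. \tag{1}
$$
As in [Y1, Y2], we assume throughout that $R(0)\in\ell^1$ and $\sup_n|R_n(0)|<1$. The solution is then global and keeps both properties.

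Let $q\in\ell^1(\mathbb Z)$ with all $|q_n|<1$. For $|w|=1$ put
$$
T_n=\begin{pmatrix}1&\bar q_nw^{-n}\\ q_nw^n&1\end{pmatrix},\qquad
\cdots T_1T_0T_{-1}\cdots=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad f_q=\frac ba .
$$
The product converges in the Wiener algebra $W$ of absolutely convergent Fourier series. Its determinant is $|a|^2-|b|^2=\prod(1-|q_n|^2)>0$, so $\|f_q\|_\infty<1$.

The reflection coefficient of [Y1, Y2] is
$$r(z)=z\,f_{R(0)}(z^2).$$
Indeed, the substitution $X_n=\operatorname{diag}(z^n,z^{1-n})Z_n$, $w=z^2$, turns the scattering problem $X_{n+1}=\begin{pmatrix}z&\bar q_n\\ q_n&z^{-1}\end{pmatrix}X_n$ into $Z_{n+1}=T_nZ_n$.

The only result of inverse scattering theory that we import is the evolution law of Ablowitz and Ladik ([AL], [APT, Ch. 3]):
$$
f_{R(t)}(w)=f_{R(0)}(w)\,e^{it(w+w^{-1}-2)}. \tag{2}
$$

We write $(\cdot,\cdot)$ for the bilinear pairing, without conjugation, on $\ell^2(\mathbb N_0)$ or $L^2(0,\infty)$. Let $\kappa\in\mathbb C$ with $|\kappa|<1$, and let $s\in\mathbb R$. Put $\varphi(x)=\kappa\operatorname{Ai}(s+x)$, and let $A$ be the operator on $L^2(0,\infty)$ with kernel $\varphi(x+y)$. Since $\operatorname{Ai}$ is the inverse Fourier transform of the unimodular function $e^{ik^3/3}$, Plancherel's theorem gives $\|A\|\le|\kappa|$. Define
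$$
u_\kappa(s)=\varphi(0)+\big(\varphi,\;A^*(1-AA^*)^{-1}\varphi\big). \tag{3}
$$
Clearly $u_{\lambda\kappa}=\lambda u_\kappa$ for $|\lambda|=1$. For real $\kappa$, (3) is the classical formula [AS2] for the Ablowitz–Segur solution of Painlevé II:
$$
u''=su+2u^3,\qquad u(s)\sim\kappa\operatorname{Ai}(s)\quad(s\to+\infty).
$$
Appendix A contains a proof of this fact.

### 1.2 Results

**Theorem 1.** *Suppose $\sum n^2|R_n(0)|<\infty$, and let $\kappa=e^{\pi i/4}r(e^{-\pi i/4})$. For every $M>0$ there is a constant $C$ such that*
$$
\Big|R_n(t)-i^ne^{-2it}\,t^{-1/3}\,u_\kappa\Big(\frac{n-2t}{t^{1/3}}\Big)\Big|\le Ct^{-2/3}
$$
*for all $t\ge1$ and $n\ge 2t-Mt^{1/3}$.*

This contains the main theorem of [Y2]. Section 5 converts it to the notation used there. The second theorem of [Y2] follows from the same exact formula.

**Theorem 2.** *Let $V>0$. The following hold uniformly for $t\ge0$ and $n>(2+V)t$.*

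1. *If $j$ is a positive integer and $\sum|k|^j|R_k(0)|<\infty$, then $R_n(t)=O(n^{-j})$.*
2. *If $r$ is analytic on $|z|=1$, then $R_n(t)=O(e^{-cn})$ for some $c>0$.*

### 1.3 Previous work and what is new

Yamane [Y2] proved both theorems for data decaying faster than every power, with Theorem 1 restricted to $2t-Mt^{1/3}<n<2t+M't^{1/3}$. He notes that Novokshenov [N] had obtained a similar result, at least formally. His proof uses the Deift–Zhou nonlinear steepest descent method [DZ]. It approximates $r$ analytically on arcs between coalescing saddle points, passes through eleven auxiliary contours, decouples two local Riemann–Hilbert problems, and treats $n<2t$ and $n\ge2t$ separately.

The later large-data work that I know of also deforms Riemann–Hilbert problems. Chen, Fan and He [CFH] use the $\bar\partial$ method for data in a weighted $\ell^2$ space. Chen, Fan and Wang [CFW] treat the focusing equation, including its Painlevé regions. Stewart [S] uses space-time resonances instead, and obtains self-similar asymptotics at the front for small weighted $\ell^2$ data, with error $O(t^{-2/5})$.

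What is new here is the proof. It consists of an algebraic identity (Lemma 1), an estimate of one scalar integral (Lemma 2), and the resolvent identity. It needs no saddle-point analysis, singular integral equation or local model problem, and it treats both sides of the front at once. It also gives slightly more than [Y2]: two moments of the data suffice, and $n$ need not be bounded above.

The ingredients have well-known sources.

- Lemma 1 is a form of the discrete Marchenko equation of [AL]. We derive it by the frequency bookkeeping of nonlinear Fourier analysis [TT].
- The idea that the Marchenko kernel becomes an Airy function in a similarity region goes back to Ablowitz and Segur [AS1, AS2].
- Hankel operators are used systematically in inverse scattering by Grudsky and Rybkin [GR].
- The passage from discrete Bessel kernels to the Airy kernel is familiar from random partitions [BOO, J].

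## 2. An exact formula

The *frequencies* of a function on the unit circle are the indices of its nonzero Fourier coefficients. For a bounded function $f=\sum F_mw^m$ and $n\in\mathbb Z$, put
$$
v_n=(F_{n+j})_{j\ge0},\qquad H=(F_{n+1+j+k})_{j,k\ge0}.
$$
The matrix $H$ is the block of multiplication by $f$ that maps frequencies $<0$ to frequencies $\ge n$. Hence
$$
|F_n|\le\|v_n\|\le\|f\|_\infty,\qquad \|H\|\le\|f\|_\infty. \tag{4}
$$

**Lemma 1.** *For $f=f_q$,*
$$
q_n=\big[(1-HH^*)^{-1}v_n\big]_0=F_n+\big(v_{n+1},\;H^*(1-HH^*)^{-1}v_n\big). \tag{5}
$$

*Proof.* Let $(a_n,b_n)^T$ be the first column of $T_{n-1}T_{n-2}\cdots$, and let $(a_+,b_+)^T$ be the first column of $\cdots T_{n+1}T_n$.

Expand the first column of any such product. Its terms are
$$q_{j_1}\bar q_{j_2}q_{j_3}\cdots\; w^{j_1-j_2+j_3-\cdots},\qquad j_1<\dots<j_l,$$
with $l$ even in the top entry and odd in the bottom entry. For even $l>0$ the exponent is negative. For odd $l$ it lies in $[j_1,j_l]$, and it equals $j_1$ only if $l=1$. Therefore:

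- $a-1$, $a_n-1$ and $a_+-1$ have frequencies $<0$;
- $b_n$ has frequencies $<n$;
- $b_+-q_nw^n$ has frequencies $>n$.

In particular $a$, $a_n$ and $d_n=w^{-n}b_n$ extend analytically to $1<|w|\le\infty$. The recursion $a_{n+1}=a_n+\bar q_nd_n$, $wd_{n+1}=d_n+q_na_n$ gives, for $|w|\ge1$,
$$
|a_{n+1}|^2-|d_{n+1}|^2\ge|a_{n+1}|^2-|wd_{n+1}|^2=(1-|q_n|^2)\big(|a_n|^2-|d_n|^2\big).
$$
Since $(a_n,d_n)\to(1,0)$ as $n\to-\infty$, we get $|a|^2\ge\prod(1-|q_j|^2)>0$ on $|w|\ge1$. So $1/a$ has frequencies $\le0$.

Next,
$$
\binom ab=\begin{pmatrix}a_+&\bar b_+\\ b_+&\bar a_+\end{pmatrix}\binom{a_n}{b_n},
$$
and this matrix has the constant determinant $D=\prod_{j\ge n}(1-|q_j|^2)$. Inverting it and dividing by $a$ gives
$$
\bar a_+-\bar b_+f=Da_n/a,\qquad a_+f-b_+=Db_n/a .
$$
Thus $a_+-b_+\bar f$ has no frequencies $<0$, and $a_+f-b_+$ has no frequencies $\ge n$.

Write $b_+=\sum_{j\ge0}x_jw^{n+j}$ and $a_+=1+\sum_{k\ge0}y_kw^{-1-k}$. The last two statements read
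$$
y=H^*x,\qquad x=v_n+Hy .
$$
Hence $x=(1-HH^*)^{-1}v_n$, and $q_n=x_0=F_n+(v_{n+1},y)$. ∎

We apply the lemma to
$$q_n=i^{-n}e^{2it}R_n(t).$$
For $|\lambda|=|\mu|=1$, multiplying the $n$th term of a sequence by $\lambda\mu^n$ replaces $f(w)$ by $\lambda f(\mu w)$, as the expansion above shows. So (2) becomes
$$
f_q(w)=\sum_mF_mw^m=g(w)\,e^{t(w-1/w)},\qquad g(w):=f_{R(0)}(-iw)=\sum_kc_kw^k. \tag{6}
$$
The exponential is unimodular on the circle. Consequently, **for all $n$ and $t$**,
$$
\|H\|\le\rho:=\|g\|_\infty<1. \tag{7}
$$
Also $g(1)=\kappa$, so $|\kappa|\le\rho$.

For each integer $j\ge0$,
$$
\sum(1+|k|)^j|R_k(0)|<\infty\quad\Longrightarrow\quad\sum(1+|k|)^j|c_k|<\infty. \tag{8}
$$
Indeed, the product defining $a$ and $b$ then converges in the Wiener algebra with weight $(1+|k|)^j$, so their first $j$ derivatives lie in $W$. By Wiener's lemma $1/a\in W$, and the quotient rule gives (8).

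Both theorems use the same splitting. Given $L>0$, write
$$
g=g^\flat+g^\sharp,\qquad g^\flat=\sum_{k\le L}c_kw^k,\qquad \tau(L)=\sum_{k>L}|c_k|.
$$
Split $F_m$, $v_m$ and $H$ accordingly, using (6). By (4),
$$
|F_m^\sharp|,\quad \|v_m^\sharp\|,\quad \|H^\sharp\|\ \le\ \tau(L). \tag{9}
$$
The function $g^\flat$ is analytic in $1<|w|<\infty$ and continuous up to the circle. So for every $\delta>0$,
$$
F_m^\flat=\frac1{2\pi i}\oint_{|w|=e^\delta}g^\flat(w)\,e^{t(w-1/w)}\,\frac{dw}{w^{m+1}}. \tag{10}
$$

## 3. Proof of Theorem 1

Put $h=t^{-1/3}\le1$, $L=1/h$ and $s_m=h(m-2t)$. Constants depend only on $R(0)$ and $M$. By (8), $\sum k^2|c_k|<\infty$, so $\tau(L)\le Ch^2$.

**Lemma 2.** *If $m\in\mathbb Z$, $x\in\mathbb R$ and $|x-s_m|\le h$, then*
$$
\big|h^{-1}F^\flat_m-\kappa\operatorname{Ai}(x)\big|\le Che^{-x}.
$$

*Proof.* Let $\xi=1+iy$. In (10) take $\delta=h$ and $w=e^{h\xi}$. With $\Phi(\xi)=2h^{-3}(\sinh h\xi-h\xi)$, this gives
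$$
h^{-1}F^\flat_m=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}g^\flat(e^{h\xi})\,e^{\Phi(\xi)-s_m\xi}\,dy .
$$
We compare it with
$$
\operatorname{Ai}(x)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{\xi^3/3-x\xi}\,dy,\qquad \operatorname{Re}\frac{\xi^3}3=\frac13-y^2 .
$$
The latter formula gives $|\operatorname{Ai}(x)|+|\operatorname{Ai}'(x)|\le Ce^{-x}$ on $\mathbb R$, so we may assume $x=s_m$. The range $|y|>\pi/h$ contributes $O(he^{-x})$ to $\operatorname{Ai}(x)$.

Now let $|y|\le\pi/h$. Since $\sinh h\ge h$ and $1-\cos hy\ge2h^2y^2/\pi^2$,
$$
\operatorname{Re}\Phi=2h^{-3}(\sinh h-h)-2h^{-3}(1-\cos hy)\sinh h\le1-y^2/3 .
$$
Since $|h\xi|\le1+\pi$, Taylor's theorem gives $|\Phi-\xi^3/3|\le Ch^2|\xi|^5$. Hence
$$
|e^{\Phi}-e^{\xi^3/3}|\le Ch^2|\xi|^5e^{-y^2/3}.
$$
For $k\le1/h$ we have $\operatorname{Re}(kh\xi)\le1$, so $|e^{kh\xi}-1|\le C|\xi|\min(1,h|k|)$. As $\kappa=\sum c_k$, it follows that
$$
|g^\flat(e^{h\xi})-\kappa|\le C|\xi|\sum_{k\in\mathbb Z}|c_k|\min(1,h|k|)\le Ch|\xi|. \tag{11}
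$$
Therefore $|g^\flat(e^{h\xi})e^\Phi-\kappa e^{\xi^3/3}|\le Ch|\xi|^5e^{-y^2/3}$. Multiply by $|e^{-x\xi}|=e^{-x}$ and integrate in $y$. ∎

Let $s=s_n\ge-M$. We regard sequences as step functions, through the isometry
$$E:\ell^2(\mathbb N_0)\to L^2(0,\infty),\qquad Ee_j=h^{-1/2}\mathbf 1_{[jh,(j+1)h)}.$$
Put $K=EHE^*$ and $\psi_l=h^{-1/2}Ev_{n+l}$ for $l=0,1$. Explicitly,
$$
\psi_l(x)=h^{-1}F_{n+l+\lfloor x/h\rfloor},\qquad K(x,y)=h^{-1}F_{n+1+\lfloor x/h\rfloor+\lfloor y/h\rfloor}.
$$
Formula (5) becomes
$$
h^{-1}q_n=h^{-1}F_n+\big(\psi_1,\;K^*(1-KK^*)^{-1}\psi_0\big), \tag{12}
$$
which has the same form as (3).

By Lemma 2, the $\flat$ parts of $h^{-1}F_n$, $\psi_l(x)$ and $K(x,y)$ differ from $\varphi(0)$, $\varphi(x)$ and $\varphi(x+y)$ by at most
$$Che^{-s},\qquad Che^{-s-x},\qquad Che^{-s-x-y},$$
respectively. By (9), the $\sharp$ parts have norms at most $h^{-1}\tau(L)$, $h^{-1/2}\tau(L)$ and $\tau(L)$, all of which are $O(h)$. The Hilbert–Schmidt norm dominates the operator norm, so
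$$
|h^{-1}F_n-\varphi(0)|+\|\psi_0-\varphi\|+\|\psi_1-\varphi\|+\|K-A\|\le Ch. \tag{13}
$$

We have $\|\varphi\|\le C$ and $\|A\|\le\rho$, and $\|K\|\le\rho$ by (7). The resolvent identity gives
$$
\big\|(1-KK^*)^{-1}-(1-AA^*)^{-1}\big\|\le\frac{2\|K-A\|}{(1-\rho^2)^2}\le Ch .
$$
Subtracting (3) from (12) yields $|h^{-1}q_n-u_\kappa(s)|\le Ch$. This is Theorem 1. ∎

## 4. Proof of Theorem 2

Choose $\delta,\eta>0$ so small that $2\sinh\delta\le(2+V)(1-2\eta)\delta$, and take $L=\eta n$. On $|w|=e^\delta$,
$$
|g^\flat(w)|\le Ce^{\delta\eta n},\qquad |e^{t(w-1/w)}|\le e^{2t\sinh\delta}\le e^{(1-2\eta)\delta n}.
$$
So (10) gives $|F^\flat_{n+k}|\le Ce^{-\delta\eta n-\delta k}$ for $k\ge0$. By (5), (7) and (9),
$$
|R_n(t)|\le\frac{\|v_n\|}{1-\rho^2}\le C\big(e^{-\delta\eta n}+\tau(\eta n)\big).
$$
In case 1, $\tau(\eta n)=O(n^{-j})$ by (8). In case 2, $g$ is analytic on the circle, so $\tau(\eta n)$ decays exponentially. ∎

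## 5. Yamane's form of Theorem 1

Choose $t_0$ so that $\mathrm p=r(e^{-\pi i/4})e^{-2it_0}$ is purely imaginary. Following [Y2], set
$$
t'=t-t_0,\qquad p'=\frac{i(\pi n-4t')}4,\qquad \alpha'=\Big(\frac{12t'}{6t'-n}\Big)^{1/3},\qquad q'=-\frac{3^{1/3}(2t'-n)}{2^{4/3}(6t'-n)^{1/3}}.
$$

**Corollary (the main theorem of [Y2]).** *Under the hypothesis of Theorem 1, as $t\to\infty$,*
$$
R_n(t)=\frac{e^{2p'-\pi i/4}\,\alpha'}{(3t')^{1/3}}\;u\Big(\frac{4q'}{3^{1/3}}\Big)+O(t'^{-2/3}),
$$
*uniformly for $2t-Mt^{1/3}<n<2t+M't^{1/3}$. Here $u=u_{i\mathrm p}$ solves $u''=su+2u^3$, and it is the function denoted $u(s;\mathrm p,-\mathrm p,0)$ in [Y2].*

*Proof.* We have $\kappa=e^{2it_0-\pi i/4}\cdot i\mathrm p$ and $e^{2p'}=i^ne^{-2it}e^{2it_0}$. Hence
$$i^ne^{-2it}u_\kappa=e^{2p'-\pi i/4}u_{i\mathrm p}.$$
In the stated region $6t'-n=4t+O(t^{1/3})$, so
$$
h':=\frac{\alpha'}{(3t')^{1/3}}=\Big(\frac4{6t'-n}\Big)^{1/3}=h+O(h^3),\qquad \frac{4q'}{3^{1/3}}=h'(n-2t')=s_n+O(h).
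$$
Since $u$ is smooth and $s_n$ is bounded, the formula follows from Theorem 1. The two statements about $u$ are proved in Appendices A and B. ∎

**Remark (rougher data).** Replace the hypothesis of Theorem 1 by $r\in H^1$, that is, $\sum k^2|c_k|^2<\infty$. This holds when $\sum n^2|R_n(0)|^2<\infty$; see [CFH, §1]. The same proof then gives Theorem 1 with error $O(t^{-1/2})$.

Indeed, by Cauchy–Schwarz, the sum in (11) and $\tau(1/h)$ are $O(h^{1/2})$. By Parseval's identity, $\|v_m^\sharp\|=O(h)$. Finally, $F_n^\sharp=\sum_{k>1/h}c_kJ_{n-k}(2t)$ is $O(h^{3/2})$, by the uniform Bessel bound $|J_m(x)|\le x^{-1/3}$ for $x>0$ [L]. So (13) holds with $h^{1/2}$ on the right.

## Appendix

The two facts below are classical and concern only the special function (3). We prove them to make the paper self-contained and to fix the normalization.

### A. For real $\kappa$, the function $u_\kappa$ solves Painlevé II

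The computation is in the spirit of [AS2, TW]. Here $A=A^*$. Put $Q=(1-A^2)^{-1}\varphi$ and $P=AQ$, so that
$$
Q=\varphi+AP,\qquad P=AQ,\qquad u:=u_\kappa(s)=Q(0). \tag{14}
$$
The operator $A$ depends smoothly on $s$. By (14), $P$ and $Q$ are smooth in $(s,x)$, and they decay rapidly with all derivatives as $x\to\infty$ or $s\to+\infty$. Also $|u-\kappa\operatorname{Ai}(s)|\le C\|\varphi\|^2=o(\operatorname{Ai}(s))$ as $s\to+\infty$.

In this appendix, dots denote $\partial_s$ and primes denote $\partial_x$. For smooth, rapidly decaying $G$, integration by parts gives
$$\dot AG=(AG)'=-G(0)\varphi-AG'.$$
Differentiating (14), we get $\dot Q-Q'=A\dot P$ and
$$\dot P=-u\varphi+A(\dot Q-Q')=-u\varphi+A^2\dot P.$$
Hence
$$
\dot P=-uQ,\qquad \dot Q=Q'-uP. \tag{15}
$$

Let $\Lambda=\partial_x^2-x-s$. Airy's equation and integration by parts give
$$
\Lambda\varphi=0,\qquad \Lambda AG=A(xG),\qquad xAG=A\Lambda G+G'(0)\varphi-G(0)\varphi'.
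$$
Therefore $\Lambda Q=A(xAQ)=A^2\Lambda Q+A\big(Q'(0)\varphi-u\varphi'\big)$, that is,
$$\Lambda Q=A(1-A^2)^{-1}\big(Q'(0)\varphi-u\varphi'\big).$$
We evaluate this at $x=0$, using
$$[A(1-A^2)^{-1}G](0)=(Q,G),\qquad (Q,\varphi)=P(0),\qquad (Q,\varphi')=P'(0).$$
From now on all functions are evaluated at $x=0$. The result is
$$Q''=su+Q'P-uP'.$$
By (15), $\dot u=Q'-uP$, and so
$$
\ddot u=Q''-uP'-\dot uP+u^3=su+u^3+u(P^2-2P').
$$
Again by (15), $\frac{d}{ds}(P^2-2P')=2u(Q'-uP)=\frac d{ds}u^2$. Both $P^2-2P'$ and $u^2$ vanish at $s=+\infty$, so they are equal. Thus $\ddot u=su+2u^3$. ∎

### B. The identity $u(s;\mathrm p,-\mathrm p,0)=u_{i\mathrm p}(s)$

This is the standard Fourier correspondence between the two descriptions of the Ablowitz–Segur family; compare [B].

In [Y2] the left side is defined as follows. Let $\theta=i(4z^3/3+sz)$. Let $\Gamma_+$ consist of the rays $\arg z=5\pi/6$ and $\arg z=\pi/6$, and let $\Gamma_-$ be its complex conjugate. Orient both from left to right. Let $Y$ be the bounded matrix function, analytic off $\Gamma_\pm$, with $Y(\infty)=I$ and
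$$
Y_+=Y_-\begin{pmatrix}1&0\\ \mathrm pe^{2\theta}&1\end{pmatrix}\ \text{ on }\Gamma_+,\qquad
Y_+=Y_-\begin{pmatrix}1&\mathrm pe^{-2\theta}\\ 0&1\end{pmatrix}\ \text{ on }\Gamma_-.
$$
Then $u(s;\mathrm p,-\mathrm p,0)=2\lim_{z\to\infty}zY_{21}(z)$.

The jumps are entire, so we may move bounded parts of the contours and assume $\pm\operatorname{Im}z\ge1$ on $\Gamma_\pm$. By Plemelj's formula,
$$
Y_{21}(z)=\frac{\mathrm p}{2\pi i}\int_{\Gamma_+}\frac{Y_{22}e^{2\theta}}{\zeta-z}\,d\zeta,\qquad
Y_{22}(z)=1+\frac{\mathrm p}{2\pi i}\int_{\Gamma_-}\frac{Y_{21}e^{-2\theta}}{\zeta-z}\,d\zeta .
$$
For $x\ge0$ define the exponentially decaying functions
$$
Q(x)=\frac{i\mathrm p}\pi\int_{\Gamma_+}Y_{22}\,e^{2\theta+2ix\zeta}\,d\zeta,\qquad
P(x)=\frac{\mathrm p}\pi\int_{\Gamma_-}Y_{21}\,e^{-2\theta-2ix\zeta}\,d\zeta. \tag{16}
$$
Then $u(s;\mathrm p,-\mathrm p,0)=Q(0)$. Since $1/d=-2i\int_0^\infty e^{2ixd}\,dx$ for $\operatorname{Im}d>0$, the Plemelj formulas become
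$$
Y_{21}(z)=i\int_0^\infty Q(x)e^{-2ixz}\,dx\ \text{ on }\Gamma_-,\qquad
Y_{22}(z)=1+\int_0^\infty P(x)e^{2ixz}\,dx\ \text{ on }\Gamma_+ .
$$
Insert these into (16) and use
$$\frac1\pi\int_{\Gamma_\pm}e^{\pm(2\theta+2ix\zeta)}\,d\zeta=\operatorname{Ai}(s+x).$$
We obtain $Q=\varphi+AP$ and $P=AQ$ with $\kappa=i\mathrm p$. This system has a unique $L^2$ solution, so $Q(0)=u_{i\mathrm p}(s)$ by (14). ∎
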